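\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}
\usepackage[margin=2.8cm]{geometry}

\declaretheorem[name=Theorem]{thm}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\QAM}{QAM}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CL}{\mathrm{CL}}

\title{Cancelling the Background:\\ Short Proofs for Axiologies in Large Worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why should a crowd of unaffected people make a non-additive theory of value
behave like a separable one? Tarsney and Thomas established this behaviour for
averagist, variable value, egalitarian and rank-discounted theories, in seven
limit theorems. I prove all seven directly, with no auxiliary lemmas. The largest
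saving concerns rank discounting. If we list the welfare levels of two outcomes in
order and subtract one list from the other, a shared background leaves long runs
of zeros, and both rank-discounting theorems can be read off from what remains.
The proofs also remove some hypotheses, and bring out two places where the
original statements need a qualification.
\end{abstract}

\section{Introduction}

Most of those who ever live are untouched by any given choice. An additive
axiology lets us forget about them. A non-additive one need not: whether it is
better to add a population $X$ or a population $Y$ may depend on the background
population $Z$ that exists regardless. The main result of \citet{TT} is that, for
the standard non-additive views, a large enough $Z$ of a given kind restores
separability. The ranking of $X+Z$ against $Y+Z$ then follows a separable ranking
of $X$ against $Y$, which in all cases but one is additive.\footnote{Theorem
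numbers and comparisons of proofs refer to the 2020 version of their paper. I know
of no other proofs of these results, though I have not been able to compare the
appendix of the journal version. Tarsney and Thomas credit an informal
anticipation to a 2014 blog post by Carl Shulman. \citet{SB} use unaffected
populations to derive forms of the Repugnant Conclusion. \citet{AZ} obtain
critical-level generalized utilitarianism and a critical-level leximin as limits
of rank discounting, but their limits are taken in the discount factor.}
The result comes in seven parts, one for each family of views. My aim is to give a
simpler proof of the whole.

A small example shows the main idea. Let $Z$ have $N$ people at each of the welfare
levels $0$, $2$ and $9$. Let $X$ have two people at $3$, and let $Y$ have one at
$1$ and one at $8$. For $N=4$, the sorted outcomes and their difference are
\[
\begin{array}{c|*{14}{r}}
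X+Z & 0&0&0&0&2&2&2&2&3&3&9&9&9&9\\
Y+Z & 0&0&0&0&1&2&2&2&2&8&9&9&9&9\\ \hline
\text{difference} & 0&0&0&0&1&0&0&0&1&-5&0&0&0&0
\end{array}
\]
Increasing $N$ only lengthens the runs of zeros. A rank-discounted view decides
between the outcomes by a weighted sum of the last row. If its weights tend to a
positive limit, the three surviving entries end up with nearly equal weights, so
their sum decides. That is total utilitarianism. If the weights decay
geometrically, the first surviving entry ends up outweighing the others. That is
leximin.

This observation replaces the two most intricate arguments in the original. One
splits a marginal value into two double sums and controls them by a convexity
lemma. The other decomposes each population into four pieces and passes to a limit
with a remainder term. A third argument, for quasi-arithmetic means, relies on a
differentiability claim whose proof is omitted; here it becomes a change of
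variable. For the other four theorems the underlying calculations are those of
Tarsney and Thomas, and the saving is more modest. Comparing $X+Z$ directly with
$Y+Z$ removes their rescaled marginal value functions, the lemma governing those
functions, and the separate computations for totalist and averagist egalitarians.

The theorems keep their original numbers and their strength, and
Theorem~\ref{t:BRD} is more general than before. There are two qualifications.
Theorem~\ref{t:VV} assumes that a certain derivative is non-zero; the original
proof divides by it. And the concavity clause of Theorem~\ref{t:two} assumes the
Pareto principle and an interval of welfare levels. In both cases I show that the
unqualified statement is false.

Section~\ref{s:setup} fixes notation, and section~\ref{s:add} recalls the additive
views and the notion of convergence. Sections~\ref{s:avg} and~\ref{s:egal} state
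the theorems, and section~\ref{s:concl} concludes. The appendix contains the
proofs.

\section{Formal setup}\label{s:setup}

The framework is that of \citet{TT}. Fix a set $\WW\subseteq\RR$ of welfare
levels. A \emph{population} $X$ assigns a non-negative integer $X(w)$ to each
$w\in\WW$, with finite, positive \emph{size} $|X|=\sum_w X(w)$. A level $w$
\emph{occurs} in $X$ if $X(w)>0$. Populations are added level by level, and $1_w$
is a single person at level $w$. The \emph{total}, \emph{average} and
\emph{distribution} of $X$ are
\[
\Tot(X)=\sum_w X(w)\,w,\qquad \overline X=\Tot(X)/|X|,\qquad X/|X|.
\]
The letter $D$ always denotes the distribution of some population, and therefore
of arbitrarily large ones.

The \emph{sorted list} of $X$ is $X_1\le\dots\le X_{|X|}$, with one entry for each
person's welfare. It is convenient to put $X_k=0$ for $k>|X|$.\footnote{Assigning
zero to those who do not exist is a familiar device; compare the possibilist
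framework of \citet{Piv}. Here it is only bookkeeping, and the extra zeros go at
the end of the list.}

An \emph{axiology} $\Ax$ is a strict partial order $\succ_\Ax$ on populations. A
real-valued function $V$ \emph{represents} it if $X\succ_\Ax Y$ exactly when
$V(X)>V(Y)$.

\section{Additivity and convergence}\label{s:add}

An axiology is \emph{separable} if adding the same population to both sides never
changes a comparison. It is \emph{additive}, with \emph{weighting function} $f$,
if it is represented by $\sum_w X(w)f(w)$. Three additive views will appear as
limits.
\begin{description}
\item[Total Utilitarianism (TU)] $f(w)=w$.
\item[Critical-Level Utilitarianism ($\CL_c$)] $f(w)=w-c$. I write its value
function as $V_c(X)=\Tot(X)-c|X|$.
\item[Prioritarianism (PR)] $f$ is strictly increasing and concave.
\end{description}
Every limit we shall meet is separable, and for such limits Tarsney and Thomas's
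definition takes the following form.
\begin{description}
\item[Convergence]~\\
$\Ax$ \emph{converges} to $\Ax'$ relative to backgrounds of a given type if,
whenever $X\succ_{\Ax'}Y$, we have $X+Z\succ_\Ax Y+Z$ for all sufficiently large
$Z$ of that type. It converges \emph{on} a set of populations if this holds for
$X$ and $Y$ in that set.
\end{description}

\section{Averagist and asymptotically averagist views}\label{s:avg}

\subsection{Average utilitarianism}

\begin{description}
\item[Average Utilitarianism (AU)] $V(X)=\overline X$.
\end{description}
For this view there is an exact threshold, and convergence needs no separate
argument.

\begin{restatable}{thm}{AUThm}\label{t:AU}
Suppose $V_c(X)>V_c(Y)$ and $\overline Z=c$. Then AU prefers $X+Z$ to $Y+Z$ if and
only if
\[
|Z|>\frac{|X|\,V_c(Y)-|Y|\,V_c(X)}{V_c(X)-V_c(Y)}.
\]
Hence AU converges to $\CL_c$ relative to backgrounds with average $c$.
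\end{restatable}

\subsection{Variable value views}

The views of \citet{Hur} and \citet{Ng} let size matter, but less and less.
\begin{description}
\item[Variable Value (VV)]~\\
$V(X)=\varphi(\overline X)\,g(|X|)$. Here $\varphi\colon\RR\to\RR$ is
differentiable and strictly increasing, while $g$ is non-negative, weakly
increasing, concave, bounded, and not identically zero.
\end{description}
This is Tarsney and Thomas's VV2. Their VV1 is the case $\varphi(x)=x$, in which
the hypothesis of the next theorem always holds.

\begin{restatable}{thm}{VVThm}\label{t:VV}
If $\varphi'(c)\ne0$, then VV converges to $\CL_c$ relative to backgrounds with
average $c$.
\end{restatable}

The original statement leaves out the condition $\varphi'(c)\neq0$, but it cannot
be dropped. Take $\varphi(x)=1+x^3$, $g(k)=k/(k+1)$ and $c=0$. Then $\CL_0$
prefers $X=1_1$ to $Y=1_0+1_0$. Yet for any $Z$ with average $0$ and size
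$n\ge2$,
\[
V(X+Z)-V(Y+Z)=\frac1{n+2}\left(\frac1{(n+1)^2}-\frac1{n+3}\right)<0.
\]

\section{Non-additive egalitarian views}\label{s:egal}

\subsection{Two-factor egalitarianism}

These views subtract a penalty based on a measure of inequality $I(X)$, which
depends only on the distribution of $X$.
\begin{description}
\item[Two-Factor Egalitarianism]~\\
$V(X)=|X|^e\bigl(\overline X-I(X)\bigr)$, where $e=1$ in the \emph{totalist}
version and $e=0$ in the \emph{averagist} version.
\end{description}
As in the original, $I$, and so $V$, is taken to be defined also when the counts
$X(w)$ are non-negative reals. A function $F$ of such generalized populations is
\emph{differentiable at $D$} if
\[
\partial_QF(D)=\lim_{t\to0^+}\frac{F(D+tQ)-F(D)}{t}
\]
exists for every $Q$ and is linear in $Q$. The \emph{Pareto principle} says that
raising one person's welfare is an improvement. A \emph{Pigou--Dalton transfer}
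moves two people from levels $x,y$ to levels $x+h,y-h$, where $x<x+h<y-h<y$.

\begin{restatable}{thm}{TwoThm}\label{t:two}
Let $I$ be differentiable at $D$. Relative to backgrounds with distribution $D$,
either version of two-factor egalitarianism converges to the additive axiology
with weighting function $f(w)=\partial_{1_w}V(D)$. Moreover:
\begin{enumerate}
\item[(a)] if the two-factor view satisfies the Pareto principle, $f$ is weakly
increasing;
\item[(b)] if $\WW$ is an interval and the view never counts a Pigou--Dalton
transfer as a worsening, $f$ is midpoint concave;
\item[(c)] under the hypotheses of both (a) and (b), $f$ is concave.
\end{enumerate}
\end{restatable}

The function $f$ is the analogue for populations of the local utility function of
\citet{Mac}. The original theorem infers its concavity from the transfer condition
without mentioning the other hypotheses of (c), although its authors announce
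earlier that they will consider only Paretian axiologies. Neither hypothesis can
simply be dropped.\footnote{For any $u\colon\WW\to\RR$, the totalist view with
$I(X)=\sum_wX(w)(w-u(w))/|X|$ has $V(X)=\sum_wX(w)u(w)$ and $f=u$. If $\WW=\RR$
and $u$ is a discontinuous solution of $u(x+y)=u(x)+u(y)$, transfers are neutral
but $f$ is not concave. If $\WW=\{0,1,3\}$ and $u(w)=w^2$, the Pareto principle
holds and no transfers are possible, and again $f$ is not concave.}

Two examples have explicit limits. For the first, put
$\MD(w,D)=\sum_xD(x)|x-w|$ and
$\MD(X)=|X|^{-2}\sum_{x,y}X(x)X(y)|x-y|$.
\begin{description}
\item[Mean Absolute Difference Total Egalitarianism (MDT)]~\\
$V(X)=\Tot(X)-\alpha\MD(X)|X|$, with $0<\alpha<1/2$.
\item[Quasi-Arithmetic Average Egalitarianism (QAA)]~\\
$V(X)=\QAM(X)=g^{-1}\bigl(\sum_wX(w)g(w)/|X|\bigr)$, with $g$ strictly increasing
and concave.
\end{description}

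\begin{restatable}{thm}{MDTThm}\label{t:MDT}
Relative to backgrounds with distribution $D$, MDT converges to the prioritarian
axiology with $f(w)=w-2\alpha\MD(w,D)+\alpha\MD(D)$.
\end{restatable}

\begin{restatable}{thm}{QAAThm}\label{t:QAA}
Relative to backgrounds with distribution $D$, QAA converges to the prioritarian
axiology with $f(w)=g(w)-g(\QAM(D))$.
\end{restatable}

Tarsney and Thomas note that QAA orders populations as an averagist
prioritarianism does, but they prove Theorem~\ref{t:QAA} by differentiating
$\QAM$. Their ordinal observation is enough, and it also covers functions $g$ with
kinks.

\subsection{Rank discounting}

A rank-discounted view has the form $V(X)=\sum_{k\ge1}\rho(k)X_k$ for a fixed
sequence of weights $\rho$. There are two cases, the second due to \citet{AZ}.
\begin{description}
\item[Bounded Rank-Discounted Utilitarianism (BRD)] $\rho(k)\to L$ for some $L>0$.
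\item[Geometric Rank-Discounted Utilitarianism (GRD)] $\rho(k)=\beta^k$ for some
$\beta\in(0,1)$.
\end{description}
The original definition of BRD also requires the weights to be positive,
non-increasing and eventually convex. None of this will be needed. Call a
population \emph{moderate} with respect to $D$ if none of its members lies below
the lowest level occurring in $D$.

\begin{restatable}{thm}{BRDThm}\label{t:BRD}
On the populations that are moderate with respect to $D$, BRD converges to TU
relative to backgrounds with distribution $D$.
\end{restatable}

The limit of GRD is a lexical view.
\begin{description}
\item[Critical-Level Leximin ($\mathrm{CLL}_c$)]~\\
Add people at level $c$ to the smaller of two populations until their sizes match.
The better population is then the one with fewer people at the lowest level where
the counts differ, if there is such a level.
\end{description}
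Equivalently, after the sizes are matched, the better population has the higher
entry at the first place where the sorted lists differ. Adding $Z$ to both sides
changes no difference of counts or sizes, so $\mathrm{CLL}_c$ is separable.

Say that $D$ \emph{covers} a set $S\subseteq\WW$ if the levels occurring in $D$
include one below all of $S$, one above all of $S$, and one strictly between any
two distinct members of $S$.

\begin{restatable}{thm}{GRDThm}\label{t:GRD}
Suppose $D$ covers $S$, and let $c$ be the highest level occurring in $D$. On the
populations whose levels all lie in $S$, GRD converges to $\mathrm{CLL}_c$
relative to backgrounds with distribution $D$.
\end{restatable}

\section{Conclusion}\label{s:concl}

A shared background can be cancelled in three ways. For averagist views we
subtract its average. For two-factor views we divide by its size. For
rank-discounted views we line up its members in the two outcomes and subtract. In
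the last case the proofs give explicit bounds, \eqref{e:BRD} and \eqref{e:GRD}
below, which bear on Tarsney and Thomas's question of how large a background must
be. Once the levels occurring in the background are fixed, it is enough that one
of them be heavily populated. For BRD this is the lowest level. For GRD it is the
next level above the lowest one at which $X$ and $Y$ differ.

\appendix
\section{Results}

Throughout, $X$ and $Y$ are fixed and $n=|Z|$.

\AUThm*
\begin{proof}[Proof of Theorem~\ref{t:AU}]
Since $V_c(Z)=0$,
\begin{equation}\label{e:avg}
\overline{X+Z}=c+\frac{V_c(X)}{n+|X|}.
\end{equation}
So AU prefers $X+Z$ exactly when $(n+|Y|)V_c(X)>(n+|X|)V_c(Y)$. Solving for $n$
gives the threshold.
\end{proof}

\VVThm*
\begin{proof}[Proof of Theorem~\ref{t:VV}]
The function $g$ increases to a finite limit $G>0$. By concavity, for each fixed
$p\geq1$,\footnote{This is the classical halving argument showing that a
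decreasing summable sequence is $o(1/n)$. Tarsney and Thomas use it too.}
\[
0\le g(n+p)-g(n)\le\frac{2p}{n}\bigl(g(n)-g(\lfloor n/2\rfloor)\bigr)=o(1/n).
\]
Together with \eqref{e:avg}, this gives
\[
V(X+Z)=g(n)\Bigl(\varphi(c)+\frac{\varphi'(c)V_c(X)}{n}\Bigr)+o(1/n),
\]
and likewise for $Y$. Hence $n\bigl(V(X+Z)-V(Y+Z)\bigr)$ tends to
$G\varphi'(c)\bigl(V_c(X)-V_c(Y)\bigr)$. As $\varphi'(c)>0$, this is positive
whenever $\CL_c$ prefers $X$.
\end{proof}

\TwoThm*
\begin{proof}[Proof of Theorem~\ref{t:two}]
Put $\Delta(t)=V(D+tX)-V(D+tY)$. Multiplying all counts by $n$ multiplies $V$ by
$n^e$, and $Z=nD$, so
\[
V(X+Z)-V(Y+Z)=n^e\Delta(1/n).
\]
Size and total are linear, so $V$ is differentiable at $D$ by the product and
quotient rules. Thus $\Delta(0)=0$, and the right derivative of $\Delta$ at $0$ is
$\sum_wX(w)f(w)-\sum_wY(w)f(w)$. If this is positive, so is $\Delta(1/n)$ for
large $n$. This proves convergence.

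(a) If $v>w$ but $f(v)<f(w)$, convergence makes $1_w+Z$ better than $1_v+Z$ for
large $Z$, contrary to the Pareto principle.

(b) In the same way, no Pigou--Dalton transfer can lower the sum of $f$ over the
two people involved. So, for $h>0$ and $x,x+4h\in\WW$,
\begin{align*}
f(x+h)+f(x+2h)&\ge f(x)+f(x+3h),\\
f(x+2h)+f(x+3h)&\ge f(x+h)+f(x+4h).
\end{align*}
Adding gives $2f(x+2h)\ge f(x)+f(x+4h)$.

(c) This step is standard. Let $x<y$ and $0<\mu<\lambda<1$, with $\mu$ a dyadic
rational. By (a) and repeated use of (b),
\[
f\bigl(x+\lambda(y-x)\bigr)\ge f\bigl(x+\mu(y-x)\bigr)\ge(1-\mu)f(x)+\mu f(y).
\]
Now let $\mu$ increase to $\lambda$.
\end{proof}

\MDTThm*
\begin{proof}[Proof of Theorem~\ref{t:MDT}]
On any finite set of levels, $\MD$ is a rational function of the counts with
non-zero denominator, so Theorem~\ref{t:two} applies. We have
\[
V(D+t1_w)=\Tot(D)+tw-\alpha\,\frac{\MD(D)+2t\MD(w,D)}{1+t},
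\]
whose derivative at $t=0$ is the stated $f(w)$. Since $\MD(w,D)$ is convex and
$1$-Lipschitz in $w$, and $0<2\alpha<1$, this $f$ is concave and strictly
increasing.
\end{proof}

\QAAThm*
\begin{proof}[Proof of Theorem~\ref{t:QAA}]
Relabel each level $w$ as $g(w)$. As $g^{-1}$ is strictly increasing, QAA becomes
AU, and every background with distribution $D$ acquires the average
$c=g(\QAM(D))$. By Theorem~\ref{t:AU}, the limit has weighting function $g(w)-c$,
which is strictly increasing and concave.
\end{proof}

\medskip
For the last two theorems, subtract the sorted lists: put
$\delta_k=(X+Z)_k-(Y+Z)_k$. Then
\[
V(X+Z)-V(Y+Z)=\sum_k\rho(k)\delta_k,\qquad \sum_k\delta_k=\Tot(X)-\Tot(Y).
\]
Also $|\delta_k|\le M$, where $M$ is twice the largest absolute value of a level
occurring in $X$, $Y$ or $D$.

\BRDThm*
\begin{proof}[Proof of Theorem~\ref{t:BRD}]
Let $z_1<\dots<z_r$ be the levels occurring in $D$. Put
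$s_i=Z(z_1)+\dots+Z(z_i)$ and $m=\max(|X|,|Y|)$. The $k$th entries of the two
lists agree in each of the following cases.
\begin{itemize}
\item If $k\le s_1$, both are $z_1$, by moderation.
\item If $s_{i-1}+m<k\le s_i$ with $2\le i\le r$, both are $z_i$: each outcome has
fewer than $k$ people below $z_i$ and at least $k$ at or below it.
\item If $k>s_r+m$, both are $0$.
\end{itemize}
So $\delta_k=0$ unless $s_i<k\le s_i+m$ for some $i$. This leaves at most $rm$
places, all beyond $s_1$. Therefore
\begin{equation}\label{e:BRD}
\Bigl|\sum_k\rho(k)\delta_k-L\bigl(\Tot(X)-\Tot(Y)\bigr)\Bigr|
\le rmM\sup_{k>s_1}|\rho(k)-L|.
\end{equation}
The right side tends to $0$ because $s_1=nD(z_1)\to\infty$. Since $L>0$, BRD
prefers $X+Z$ for large $n$ whenever $\Tot(X)>\Tot(Y)$.
\end{proof}

\GRDThm*
\begin{proof}[Proof of Theorem~\ref{t:GRD}]
Suppose $\mathrm{CLL}_c$ prefers $X$ to $Y$. Once their sizes are matched, the two
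populations cannot differ at $c$ alone, and neither has anyone above $c$. So there
is a level $w<c$ such that $X$ and $Y$ agree below $w$ and $X(w)<Y(w)$. Let $v$ be
the lowest level above $w$ occurring in $D$. Since $w\in S$ and $D$ covers $S$,
nobody in either outcome lies strictly between $w$ and $v$.

Let $j$ be the number of people in $X+Z$ at or below $w$. The two lists agree in
their first $j$ places. The next $Z(v)$ entries for $X+Z$ all equal $v$. The
corresponding entries for $Y+Z$ are at most $v$, and the first of them is $w$.
Thus $\delta_k\ge0$ for all $k\le j+Z(v)$, and $\delta_{j+1}=v-w$. Every later
$\delta_k$ is at least $-M$, so
\begin{equation}\label{e:GRD}
\sum_k\beta^k\delta_k\ \ge\ \beta^{j+1}\Bigl(v-w-\frac{M\beta^{Z(v)}}{1-\beta}\Bigr).
\end{equation}
This is positive for large $n$ because $Z(v)=nD(v)\to\infty$.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Asheim and Zuber(2014)]{AZ}
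Asheim, G.~B. and S.~Zuber (2014). Escaping the repugnant conclusion:
Rank-discounted utilitarianism with variable population.
\emph{Theoretical Economics} 9, 629--650.

\bibitem[Hurka(1983)]{Hur}
Hurka, T. (1983). Value and population size. \emph{Ethics} 93, 496--507.

\bibitem[Machina(1982)]{Mac}
Machina, M.~J. (1982). `Expected utility' analysis without the independence axiom.
\emph{Econometrica} 50, 277--323.

\bibitem[Ng(1989)]{Ng}
Ng, Y.-K. (1989). What should we do about future generations? Impossibility of
Parfit's Theory X. \emph{Economics and Philosophy} 5, 235--253.

\bibitem[Pivato(2018)]{Piv}
Pivato, M. (2018). Rank-additive population axiology. Working paper, SSRN 3231904.

\bibitem[Spears and Budolfson(2021)]{SB}
Spears, D. and M.~Budolfson (2021). Repugnant conclusions.
\emph{Social Choice and Welfare} 57.

\bibitem[Tarsney and Thomas(2020)]{TT}
Tarsney, C. and T.~Thomas (2020). Non-additive axiologies in large worlds.
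Global Priorities Institute Working Paper 9-2020, arXiv:2010.06842.
Later published in \emph{Ergo}.

\end{thebibliography}
\end{document}
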